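# Cubic birational maps of the plane and 2 × 2 matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of the cubic birational maps of the complex projective plane up to left-right equivalence, and of the irreducibility of the space they form. Such a map is a $2\times2$ matrix of binary forms, and equivalence amounts to row and column operations together with a change of variables. Four binary forms read off the matrix make up a complete invariant. The 31 types, their parameters and the 15 configurations of contracted curves follow directly.

*Mathematics Subject Classification:* 14E07, 14E05.
*Keywords:* Cremona group, de Jonquières map, left-right equivalence.

## Introduction

Since Cremona, a birational map $f=(f_0:f_1:f_2)$ of $\mathbb P^2(\mathbb C)$ has been studied through its ***homaloidal net***, the linear system spanned by the $f_i$. Classifying these nets projectively means classifying the maps up to ***left-right equivalence***:
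$$f\sim AfB,\qquad A,B\in\mathrm{PGL}_3(\mathbb C).$$
Let $\mathrm{Bir}_n$ be the set of triples of forms of degree $n$, up to a scalar, that define a birational map. Let $\mathring{\mathrm B}\mathrm{ir}_n$ be the subset of triples without common factor. Both are locally closed in a projective space ([BF], Lemma 2.4), and we give them the reduced structure.

It is classical that $\mathring{\mathrm B}\mathrm{ir}_2$ consists of three equivalence classes. The cubic case is the concluding theorem of the memoir of Cerveau and Déserti [CD]. They examine the possible arrangements of contracted curves one at a time, find fifteen of them, and draw up a list of normal forms. By deforming the models in that list, they then prove that $\mathring{\mathrm B}\mathrm{ir}_3$ is irreducible and rationally connected.

Both parts have since been proved again using base points. Bisi, Calabri and Mella [BCM] determine the components of $\mathring{\mathrm B}\mathrm{ir}_n$ for every $n$ and show that they are rational. Calabri and Nguyen [CN] classify cubic maps by enriched proximity graphs of their five base points, which may be infinitely near. They correct omissions and repetitions in the list of [CD], arrive at 31 types, and decide which parameters give equivalent maps. We prove the classification in this corrected form.

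Write $S_k$ for the space of forms of degree $k$ in $x,y$. Let $\mathcal M$ be the open subset of $\mathbb C^{12}$ consisting of the matrices
$$M=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad c\in S_1,\quad a,d\in S_2,\quad b\in S_3,$$
such that $\Delta:=ad-bc\ne0$ and $\gcd(a,b,c,d)=1$. Set
$$f_M=\bigl(x(cz+d):y(cz+d):az+b\bigr),\qquad I(M)=\bigl(c,\ \Delta,\ \gcd(a,c),\ \gcd(d,c)\bigr).$$
Each of the four forms in $I(M)$ is taken up to a nonzero scalar, and $\gcd(a,0)=a$.

**Theorem A.** *Every element of $\mathring{\mathrm B}\mathrm{ir}_3$ is equivalent to some $f_M$ with $M\in\mathcal M$. Two maps $f_M$ and $f_{M'}$ are equivalent if and only if an invertible linear substitution in $x,y$ carries $I(M)$ to $I(M')$.*

*The classes are those of §2.3: twenty-five single classes, five one-parameter families and one two-parameter family. Their contracted curves form the fifteen configurations of §2.4.*

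**Theorem B.** *The variety $\mathring{\mathrm B}\mathrm{ir}_3$ is irreducible and rationally connected, of dimension $18$. The maps that contract a smooth conic and four lines not tangent to it are dense in the ordinary topology. Moreover, $\mathring{\mathrm B}\mathrm{ir}_3$ is smooth and rational.*

The shape of $f_M$ is the classical one for de Jonquières maps (see for instance [HS]), and it appears in the intermediate normal forms of [CD]. Our contribution is the invariant $I(M)$ and the reduction in §§2.1–2.2, which replaces the enumeration of arrangements or graphs. No infinitely near point is needed, and irreducibility no longer depends on the classification.

Section 1 passes from maps to matrices. Sections 2 and 3 prove Theorems A and B. Section 4 is a complement that recovers another theorem of [CD], the smoothness of $\mathrm{Bir}_2$. We do not treat the parts of that memoir on flows, dynamics, factorizations and subgroups.

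## 1. Generalities

Put $p=(0:0:1)$. For a matrix $M$ as above, write $Q=cz+d$ and $C=az+b$, so that $f_M=(xQ:yQ:C)$. The scalar and vector products of triples are denoted by $\cdot$ and $\wedge$.

In the chart $y=1$ we have
$$f_M(x,z)=\Bigl(x,\ \frac{az+b}{cz+d}\Bigr).$$
This map is birational if $\Delta\neq0$, and is not dominant otherwise. Suppose $\Delta\ne0$. A common factor of $xQ,yQ,C$ divides $Q$ and $C$, hence also $\Delta=aQ-cC$. It is therefore a form in $x,y$, and so it divides $a,b,c,d$. Conversely, a common factor of the entries divides $Q$ and $C$. Thus the conditions defining $\mathcal M$ say exactly that $f_M\in\mathring{\mathrm B}\mathrm{ir}_3$.

**Lemma 1.1.** *Let $f\in\mathring{\mathrm B}\mathrm{ir}_3$. Exactly one point is singular on all the curves of the net of $f$, and $f$ is equivalent to some $f_M$ with $M\in\mathcal M$.*

*Proof.* The map $f$ restricts to an isomorphism between dense open sets $U$ and $V$. The net has no fixed component, so its general member has no component in the complement of $U$. On $U$, this member is isomorphic to an open subset of a line. It is thus an irreducible rational cubic, and has exactly one singular point.

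By Bertini's theorem, this point is one of the finitely many common zeros of the $f_i$. Being singular at a given point is a linear condition, so one of these zeros is singular on every member. Move it to $p$. Then
$$f=zu+v,\qquad u\in S_2^{\,3},\quad v\in S_3^{\,3}.$$

We have $u\wedge v\ne0$, since otherwise $f$ would depend only on $(x:y)$. Divide $u\wedge v$ by the gcd of its entries. This gives a triple $w$ of binary forms of some degree $e$, without common factor, such that $w\cdot f=0$. The $f_i$ are linearly independent, so $e\geq1$. Consider the polynomial
$$w_0(t,1)Y_0+w_1(t,1)Y_1+w_2(t,1)Y_2 ,$$
which has degree $e$ in $t$. It is linear in the $Y_i$ and its coefficients have no common factor, so it is irreducible. By Gauss's lemma it is irreducible over $\mathbb C(Y_0,Y_1,Y_2)$. But it has a root in that field, namely $(x/y)\circ f^{-1}$. Hence $e=1$.

The entries of $w$ span $S_1$, so a linear change at the target gives $w=(y,-x,0)$. Now $yf_0=xf_1$, and the $f_i$ have degree at most one in $z$. This means that $f=f_M$. ∎

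Let $\mathcal T$ be the group of matrices $\begin{bmatrix}\lambda&\ell\\0&\mu\end{bmatrix}$ with $\lambda,\mu\in\mathbb C^*$ and $\ell\in S_1$.

**Lemma 1.2.** *For $M,M'\in\mathcal M$, we have $f_M\sim f_{M'}$ if and only if*
$$M'=T\,(M\circ g)\,T'\qquad\text{for some } g\in \mathrm{GL}_2(\mathbb C),\quad T,T'\in\mathcal T .$$

*Proof.* To $T\in\mathcal T$ attach $A_T=(\mu x:\mu y:\lambda z+\ell)$. These are exactly the automorphisms of the plane that preserve the function $x/y$. To $g$ attach $\tilde g=(g(x,y):z)$. Substitution gives
$$A_Tf_MA_{T'}=f_{TMT'},\qquad \tilde g^{-1}f_M\,\tilde g=f_{M\circ g}.$$
So the condition is sufficient.

Conversely, let $f_{M'}=Af_MB$. By Lemma 1.1, $B$ fixes $p$, so $B=\tilde gA_{T'}$ for some $g$ and $T'$. Then
$$f_{M'}=(A\tilde g)\,f_{(M\circ g)T'}.$$
Both cubic maps preserve $x/y$, so $A\tilde g$ does too, and it equals some $A_T$. A triple without common factor is determined by its rational map up to a scalar. Absorbing this scalar in $T$ gives the formula. ∎

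## 2. Classification of cubic birational maps

By Lemma 1.2, equivalence is generated by substitutions in $x,y$ and the following operations:

* adding to the first row a linear form times the second row;
* adding to the second column a linear form times the first column;
* multiplying rows and columns by nonzero constants.

The last operation rescales any three chosen entries independently. It multiplies $\Delta$ by the product of the factors applied to $a$ and $d$.

Up to scalars, these operations preserve $c$, $\Delta$, and the classes of $a$ and $d$ modulo $c$. So they preserve $I(M)$, and the criterion of Theorem A is necessary. For the converse, assume $I(M)=I(M')$. We bring $M$ and $M'$ to the same form.

### 2.1. The entry $c$ is nonzero

Choose coordinates in which $c=y$. A row operation and a column operation reduce $a$ and $d$ modulo $y$. After rescaling,
$$c=y,\qquad a=\alpha x^2,\qquad d=\delta x^2,\qquad \alpha,\delta\in\{0,1\}.$$
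Put $P(x)=\Delta(x,1)$. Its coefficient of $x^4$ is $\alpha\delta$. If $\alpha\delta=1$, then $P$ is monic. Otherwise one of $a,d$ is zero, so its scale factor is still free, and we use it to make $P$ monic. The last entry is forced:
$$b=(\alpha\delta x^4-\Delta)/y.$$
The invariant $I(M)$ determines $\alpha$, $\delta$ and $P$, so $M$ and $M'$ have the same reduced form. In the chart $y=1$, the corresponding map is
$$\Bigl(x,\ \alpha x^2-\frac{P(x)}{z+\delta x^2}\Bigr).\tag{1}$$

Let us see which data occur. The expression for $b$ is a polynomial exactly when either $\alpha\delta=1$ and $\deg P=4$, or $\alpha\delta=0$ and $\deg P\le3$. The only possible common factor of the entries is $y$. It divides all four exactly when $\alpha=\delta=0$ and $\deg P<3$, so this case alone is excluded.

### 2.2. The entry $c$ is zero

Now $I(M)=(0,ad,a,d)$, so we may assume that $M$ and $M'$ have the same diagonal entries. Put $h=\gcd(a,d)$. The remaining entries $b,b'$ are prime to $h$. We may rescale them and alter them by elements of $aS_1+dS_1$.

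* **If $\deg h=0$,** then $aS_1\cap dS_1=0$, so $aS_1+dS_1=S_3$. We can take $b=b'=0$.
* **If $\deg h=1$,** then $aS_1+dS_1=hS_2$ is a hyperplane of $S_3$ containing neither $b$ nor $b'$. We can therefore turn $b$ into $b'$.
* **If $\deg h=2$,** we may assume $a=d=xy$ or $a=d=y^2$.
  * Modulo $xy$ we have $b\equiv\lambda x^3+\mu y^3$ with $\lambda\mu\neq0$. Rescaling $x,y$, and then $a,d$, gives $b=x^3+y^3$.
  * Modulo $y^2$ we have $b\equiv(\lambda x+\mu y)^3$ with $\lambda\ne0$. A substitution fixing $y$ gives $b=x^3$.

  The same reductions apply to $b'$.

This proves the criterion of Theorem A.

### 2.3. Summary

It remains to list the invariants. When $c\ne0$, they are the pair $(\alpha,\delta)$ and the roots of $P$, with multiplicities, up to an affine map of $\mathbb C$. We place the first two distinct roots at $0$ and $1$.

In the tables, $\gamma,\gamma'\notin\{0,1\}$ and $\gamma\neq\gamma'$. The numbers in brackets are those of the types in [CN], given for comparison.

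| Family | $(\alpha,\delta)$ | Polynomial $P$ in (1) |
|---|---|---|
| I | $(1,1)$ | $x^4$ [9]; $x^3(x-1)$ [19]; $x^2(x-1)^2$ [21]; $x^2(x-1)(x-\gamma)$ [26]; $x(x-1)(x-\gamma)(x-\gamma')$ [31] |
| II | $(0,1)$ | $1$ [2]; $x$ [7]; $x^2$ [13]; $x(x-1)$ [16]; $x^3$ [11]; $x^2(x-1)$ [23]; $x(x-1)(x-\gamma)$ [29] |
| III | $(1,0)$ | the same seven polynomials [8, 17, 20, 24, 18, 25, 30] |
| IV | $(0,0)$ | $x^3$ [10]; $x^2(x-1)$ [22]; $x(x-1)(x-\gamma)$ [28] |

The maps with $c=0$ form family V. Their invariant is an ordered pair of effective divisors of degree two on $\mathbb P^1$, up to a projective transformation.

| $\deg h$ | Triple $(a,d,b)$ in $(xd:yd:az+b)$ |
|---|---|
| 0 | $(x^2,y^2,0)$ [12]; $(x(x-y),y^2,0)$ [14]; $(y^2,x(x-y),0)$ [15]; $((x-y)(x-\gamma y),xy,0)$ [27] |
| 1 | $(xy,y^2,x^3)$ [3]; $(y^2,xy,x^3)$ [5]; $(xy,y(x-y),x^3)$ [6] |
| 2 | $(xy,xy,x^3+y^3)$ [4]; $(y^2,y^2,x^3)$ [1] |

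We obtain $5+7+7+3+9=31$ types, pairwise distinguished by $I(M)$. Within one type, parameters give equivalent maps exactly when they come from different normalizations of the same configuration of points:

* For [26] and [27], the equivalent values are $\gamma$ and $1/\gamma$.
* For [28], [29] and [30], they are the six values obtained from $\gamma$ by iterating $\gamma\mapsto1/\gamma$ and $\gamma\mapsto1-\gamma$.
* For [31], they are the pairs $\bigl(\frac{r_3-r_1}{r_2-r_1},\frac{r_4-r_1}{r_2-r_1}\bigr)$, where $(r_1,\dots,r_4)$ runs through the orderings of $0,1,\gamma,\gamma'$.

**Remark 2.1.** The inverse of $f_M$ is given by the adjugate of $M$. So inversion exchanges the last two members of $I(M)$. It swaps families II and III, fixes each class in I and IV, and swaps $a$ and $d$ in V.

### 2.4. The exceptional locus

Euler's identity gives
$$\det\operatorname{jac}f_M=3Q\Bigl(Q\frac{\partial C}{\partial z}-C\frac{\partial Q}{\partial z}\Bigr)=3Q\Delta .$$
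Every contracted curve lies in the zero set of this form. Conversely, $Q=0$ is sent to $p$, and each line in $\Delta=0$ is contracted because $M$ has rank one there. So the exceptional locus is $Q\Delta=0$.

Let $k\in\{1,2,3,4\}$ be the number of distinct lines in $\Delta=0$. They all pass through $p$. In families I to IV we have $Q=yz+\delta x^2$, and $y=0$ is one of the $k$ lines exactly when $\alpha\delta=0$. In family V, $Q=d$ divides $\Delta$. This gives the following table.

| Family | Exceptional locus | Label in [CD] for $k=1,2,3,4$ |
|---|---|---|
| I | a smooth conic and $k$ lines through one of its points, none tangent | {9}, {11}, {13}, {15} |
| II | the same, with one line tangent | {8}, {10}, {12}, {14} |
| III, IV | $k$ lines through $p$ and one line missing $p$ | {2}, {3}, {5}, {7} |
| V | $k$ lines through $p$ | {1}, {2}, {4}, {6} |

By §2.3, every value of $k$ occurs in every row. Only the pair of lines appears twice, so there are fifteen configurations. The proof of Theorem A is complete. ∎

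## 3. Irreducibility of $\mathring{\mathrm B}\mathrm{ir}_3$

*Proof of Theorem B.* By Lemma 1.1, the morphism
$$\mathrm{GL}_3(\mathbb C)\times\mathcal M\times\mathrm{GL}_3(\mathbb C)\longrightarrow\mathring{\mathrm B}\mathrm{ir}_3,\qquad (A,M,B)\longmapsto Af_MB,$$
is surjective. Its source is Zariski open in $\mathbb C^{30}$. Hence $\mathring{\mathrm B}\mathrm{ir}_3$ is irreducible, and any two of its points lie on the image of an open subset of a line.

The matrices for which $c\Delta$ has five distinct zeros are dense in $\mathcal M$ in the ordinary topology. They give configuration {15}, which proves the density assertion.

For the remaining assertions we use, as in [CD], the space $\mathrm{RL}(f)$ of ***linear relations*** of $f$. These are the triples $L$ of linear forms with $L\cdot f=0$. For $f_M$ the equation reads
$$(xL_0+yL_1)Q+L_2C=0.$$
The quadratic form $Q$ is prime to $C$, so $L_2=0$. Thus $\mathrm{RL}(f_M)$ is the line spanned by $(y,-x,0)$.

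Let $R\subset\mathbb P^8$ be the variety of triples $L$ of rank two. It is smooth and rational of dimension $7$, and it is homogeneous under changes of coordinates at the source and target. For $L\in R$, let $E_L$ be the space of triples $f$ of cubics that satisfy $L\cdot f=0$ and are singular at the zero of $L$. For $L=(y,-x,0)$, this is the $12$-dimensional space of all triples $(x(cz+d),y(cz+d),az+b)$.

By homogeneity, the linear equations defining $E_L$ have constant rank, so the $E_L$ form a vector bundle $E$ over $R$. Let $W\subset\mathbb P(E)$ be the open set where $f$ has no common factor and has nonzero Jacobian. It is smooth and rational, of dimension $7+11=18$.

By Section 1 and the uniqueness of the linear relation, $(L,f)\mapsto f$ is a bijection from $W$ to $\mathring{\mathrm B}\mathrm{ir}_3$. Its inverse is regular by Cramer's rule, since $L$ solves a linear system of constant corank one whose coefficients are linear in $f$. Hence $\mathring{\mathrm B}\mathrm{ir}_3\simeq W$. ∎

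**Corollary 3.1.** *Let $n$ be the number of distinct zeros in $\mathbb P^1$ of $c\Delta$, or of $\Delta$ if $c=0$. The left-right orbit of $f_M$ has dimension $13+\min(n,3)$ in families I, II and III, and $12+\min(n,3)$ in families IV and V.*

*Proof.* Let $s$ be the dimension of the set of matrices with a prescribed invariant. If $c\neq0$, a matrix amounts to a quadruple $(c,a,d,\Delta)$ with $\Delta\equiv ad \pmod c$. The successive choices give $s=1+3+3+0$ in I, $s=1+2+3+1$ in II, $s=1+3+2+1$ in III, and $s=1+2+2+1$ in IV. In V, choosing $a,d,b$ gives $s=1+1+4$.

The $\mathrm{PGL}_2(\mathbb C)$-orbit of $I(M)$ has dimension $\min(n,3)$. By Theorem A, the orbit of $f_M$ therefore meets each fibre of $W\to R$ in dimension $s+\min(n,3)-1$. Adding $\dim R=7$ gives the result. ∎

Some of these values differ from the table in the 2008 version of [CD]. For example, the monomial map [12] is stabilized by a two-dimensional torus, and its orbit has dimension $14$ rather than $15$.

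**Remark 3.2.** Writing $C=xC_0+yC_1$ gives
$$(xQ,yQ,C)=(y,-x,0)\wedge(C_0,C_1,-Q).\tag{2}$$
So every cubic birational map is determinantal. In [CD], this fact and the uniqueness of the linear relation are deduced from the list of normal forms.

## 4. Smoothness of $\mathrm{Bir}_2$

The description of a quadratic birational map by two bilinear equations is classical, and is used in [CD]. It also yields smoothness.

Let $O\subset\mathbb P^{17}$ be the open set of triples of quadratic forms with nonzero Jacobian. Let $\Omega\subset\mathrm{Gr}(2,9)$ be the open set of planes $\Pi=\langle L,L'\rangle$, spanned by triples of linear forms, for which $L\wedge L'$ has nonzero Jacobian.

**Proposition 4.1.** *The map $\varphi\colon\Omega\to O$, $\Pi\mapsto[L\wedge L']$, is a closed embedding with image $\mathrm{Bir}_2$. In particular, $\mathrm{Bir}_2$ is smooth and irreducible of dimension $14$.*

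*Proof.* If $f=L\wedge L'$ is dominant, its fibre over a general point $Y$ is finite and nonempty. It is also open in the linear space $L\cdot Y=L'\cdot Y=0$. So it is one point, and $f$ is birational.

Conversely, an element of $\mathring{\mathrm B}\mathrm{ir}_2$ has a base point by Bézout's theorem. Move it to $p$. The argument with $u\wedge v$ in Lemma 1.1 then gives the form $(xQ:yQ:C)$ with $C(p)=0$. The other elements of $\mathrm{Bir}_2$ are equivalent to $xX$, where $X=(x,y,z)$, and this has the same form. By (2), the image of $\varphi$ is $\mathrm{Bir}_2$.

For $f\in O$, the entries of a nonzero linear relation have no common factor, because the $f_i$ are linearly independent. Two independent relations therefore have a nonzero vector product. It follows that the graph of $\varphi$ is defined in $\mathrm{Gr}(2,9)\times O$ by the closed conditions $\Pi\subset \mathrm{RL}(f)$ and $L\wedge L'\in\mathbb Cf$. So $\varphi$ is proper.

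The fibre over $f=L\wedge L'$ lies in $G_f=\mathrm{Gr}(2,\mathrm{RL}(f))$. A tangent vector $(N,N')$ killed by $d\varphi$ satisfies $N\wedge L'+L\wedge N'\in\mathbb Cf$. Taking scalar products with $L$ and $L'$ gives $N,N'\in\mathrm{RL}(f)$, so this vector is tangent to $G_f$. It thus suffices to check that $\varphi$ embeds $G_f$.

* Suppose $f$ has no common factor. A relation can be written $N=sL+tL'$ with $s,t$ rational functions. The identities $N\wedge L'=sf$ and $L\wedge N=tf$ force $s,t$ to be constant. So $G_f$ is a point.
* Suppose $f=xX$. The relations are the triples $v\wedge X$ with $v\in\mathbb C^3$, and $(v\wedge X)\wedge(v'\wedge X)=\det(v,v',X)\,X$. So $\varphi$ embeds $G_f\simeq\mathbb P^2$ linearly.

Thus $\varphi$ is a proper injective immersion, hence a closed embedding. ∎
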